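\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}[theorem]{Step}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Coexistency preservers on effect algebras of arbitrary unital C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all surjective maps between the effect algebras of two unital C*-algebras that preserve coexistency in both directions. Up to changes that coexistency cannot detect, each of them comes from a unique Jordan $*$-isomorphism between the commutator ideals. No continuity is assumed. Consequently, for von Neumann algebras and for separable unital C*-algebras without commutative ideals, coexistency is a complete invariant of the Jordan structure. An example shows that in general one cannot go beyond the commutator ideals.
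\end{abstract}

\section{Introduction and statement of the main result}

Two yes-no measurements on a classical system can always be performed by a single apparatus. For a quantum system this is no longer so, and one may ask how much of the system is encoded in the bare list of those pairs for which it is possible. We show that this list essentially determines the algebra of observables.

In Ludwig's approach \cite{Lud}, a yes-no measurement is described by an effect, that is, an operator $a$ on a complex Hilbert space $H$ with $0\le a\le 1$. We write $E(H)$ for the set of effects and put $a^\perp=1-a$. Effects $a,b$ are coexistent, $a\sim b$, if
$$
a=e+g,\qquad b=f+g,\qquad e+f+g\le 1
$$
for some $e,f,g\in E(H)$. Systems with superselection rules, infinite spin systems and quantum fields require other algebras than $B(H)$. So let $\cA$ be any unital C*-algebra and $E(\cA)=\{a\in\cA: 0\le a\le 1\}$. We represent $\cA$ faithfully and unitally on some $H$ and restrict $\sim$ to $E(\cA)$. By Lemma \ref{crit} the relation so obtained does not depend on the representation, and if $\cA$ is a von Neumann algebra, then $e,f,g$ can be found in $\cA$. For other C*-algebras we do not require them to lie in $\cA$. We study maps $\phi:E(\cA)\to E(\cB)$ satisfying
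\begin{equation}\label{pres}
a\sim b\iff \phi(a)\sim\phi(b),\qquad a,b\in E(\cA).
\end{equation}

The earlier work concerns $\cA=\cB=B(H)$. Moln\'ar \cite{Mol} determined the bijections that preserve both the order and coexistency. Geh\'er and \v Semrl \cite{GS} dispensed with the order: if $\dim H\ge2$ and a bijection $\phi$ of $E(H)$ satisfies (\ref{pres}), then it permutes the scalar effects and there is a unitary or antiunitary operator $U$ with
\begin{equation}\label{GSform}
\phi(a)\in\{UaU^*,Ua^\perp U^*\}
\end{equation}
for all nonscalar $a$. Mori and \v Semrl \cite{MS} showed that in finite dimensions continuity can take the place of bijectivity. We know of no description of coexistency preservers beyond type I factors.

For sharp measurements the passage from $B(H)$ to operator algebras is Dye's theorem \cite{Dye}. It says that orthoisomorphisms between projection lattices of von Neumann algebras without type I$_2$ summands extend to Jordan $*$-isomorphisms, that is, to linear bijections preserving the adjoint and the product $a\circ b=(ab+ba)/2$. Hamhalter \cite{Ham} extended it to AW*-algebras. A C*-algebra may have no nontrivial projections, and the C*-algebraic version of Ding and Ng \cite{DN} uses closed projections in the bidual instead. Our result is a theorem of this kind for unsharp measurements. It uses one relation on the effects of the algebra itself, and no algebras are excluded.

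Let $\cA_c$ denote the closed ideal generated by the commutators of $\cA$. It is the common kernel of the characters, so $\cA_c=\cA$ if there are none. Suppose that $J:\cA_c\to\cB_c$ is a Jordan $*$-isomorphism and $\pi$ is an irreducible representation of $\cB$ on $H_\pi$, $\dim H_\pi\ge 2$. By Herstein's theorem $\pi\circ J$ is multiplicative or antimultiplicative. It therefore extends uniquely to a $*$-homomorphism or $*$-antihomomorphism $\pi_J:\cA\to B(H_\pi)$.

\begin{theorem}\label{main}
Let $\cA$ and $\cB$ be unital C*-algebras and let $\phi:E(\cA)\to E(\cB)$ be surjective. Then $\phi$ satisfies (\ref{pres}) if and only if there is a Jordan $*$-isomorphism $J:\cA_c\to\cB_c$ with the following property. For every $a\in E(\cA)$ and every irreducible representation $\pi$ of $\cB$ of dimension at least two, either
$$
\pi(\phi(a))\in\{\pi_J(a),\,\pi_J(a)^\perp\},
$$
or both $\pi(\phi(a))$ and $\pi_J(a)$ are scalars. The map $J$ is unique.
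\end{theorem}

Commutative ideals are invisible to coexistency. When there are none, the statement usually takes a simpler form.

\begin{corollary}\label{cor1}
Let $\cA,\cB$ be unital C*-algebras without nonzero commutative ideals. Assume that $\cA$ is separable, or prime, or has no characters. If a surjection $\phi:E(\cA)\to E(\cB)$ satisfies (\ref{pres}), then $J$ extends to a Jordan $*$-isomorphism of $\cA$ onto $\cB$ such that, for every $a\in E(\cA)$, the effects $\phi(a)$ and $J(a)$ are coexistent with the same elements of $E(\cB)$.
\end{corollary}

A von Neumann algebra without a commutative summand has no characters, so all such algebras are covered, including those of type I$_2$. It also follows that two simple unital C*-algebras, or two factors, have isomorphic coexistency relations exactly when they are $*$-isomorphic or $*$-anti-isomorphic.

\begin{corollary}\label{cor2}
In the situation of Corollary \ref{cor1} the following hold.
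\begin{itemize}
\item If $\cB$ is prime, then $\phi$ maps scalars to scalars and $\phi(a)\in\{J(a),J(a)^\perp\}$ for all nonscalar $a$.
\item If $\cB$ is a von Neumann algebra, then for every $a$ there are central projections $p_1,p_2,p_3$ with sum $1$ such that $p_1\phi(a)=p_1J(a)$, $p_2\phi(a)=p_2J(a)^\perp$, and both $p_3\phi(a)$ and $p_3J(a)$ are central.
\item If $\phi$ is norm continuous, then there is a central projection $p\in\cB$ such that $\phi(a)=pJ(a)+p^\perp J(a)^\perp$ for all $a$.
\end{itemize}
\end{corollary}

The examples of Mori and \v Semrl \cite[Propositions 1.1 and 1.3]{MS} show that surjectivity cannot be omitted from Theorem \ref{main} and that (\ref{pres}) cannot be weakened to an implication. The restriction to commutator ideals is needed as well, even in the absence of commutative ideals.

\begin{proposition}\label{example}
There are unital C*-algebras $\cA,\cB$ without nonzero commutative ideals which are not Jordan $*$-isomorphic, although some bijection $E(\cA)\to E(\cB)$ satisfies (\ref{pres}).
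\end{proposition}

The proofs in \cite{GS,MS} rest on projections and rank one effects, and our algebras may contain neither. Our substitute is a formula, valid in infinite dimensions, for the effects that are coexistent with everything that is coexistent with two given effects (Lemma \ref{hull}). It yields functional equations from which the linear structure can be recovered. This argument does not use completeness and works for countable irreducible rings of operators. That is what allows us to reduce arbitrary algebras to the irreducible case without knowing that $\phi$ is continuous. The theorem of Geh\'er and \v Semrl is used only for matrices. Section 2 contains the tools and the proof of Proposition \ref{example}, and Section 3 the proofs of the theorem and its corollaries.

\section{Preliminary results}

For basic C*-algebra theory we refer to \cite{Ped}. We also use the following classical theorems. Jordan $*$-isomorphisms are isometric, and a unital linear order isomorphism between the self-adjoint parts of unital C*-algebras extends to a Jordan $*$-isomorphism (Kadison \cite{K1,K2}). A Jordan homomorphism onto a prime complex algebra is multiplicative or antimultiplicative (Herstein \cite{Her}). A separable prime C*-algebra has a faithful irreducible representation (Dixmier \cite{Dix}).

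It is convenient to replace an effect $a$ by $2a-1$. Let $S(\cA)$ be the set of self-adjoint contractions in $\cA$, and $S(H)=S(B(H))$. For $x,y\in S(H)$ we write $x\approx y$, and again speak of coexistence, if $(1+x)/2\sim(1+y)/2$. We put $x^\approx=\{y\in S(H):y\approx x\}$, and for a unit vector $\xi$,
$$
\nu_\xi(x)=(1-\|x\xi\|^2)^{1/2}.
$$
The first lemma is a form of the theorem of Wolf, Perez-Garcia and Fernandez \cite{WPF} relating coexistency of matrices to the CHSH inequality. We carry out their duality argument in a von Neumann algebra.

\begin{lemma}\label{crit}
Let $\cM\subset B(H)$ be a von Neumann algebra, $x,y\in S(\cM)$, and $a=(1+x)/2$. The following are equivalent:
\begin{itemize}
\item[(i)] $x\approx y$;
\item[(ii)] $\|sx+ity\|\le1$ for all real $s,t$ with $s^2+t^2=1$;
\item[(iii)] $|\im\ip{x\xi}{y\xi}|\le\nu_\xi(x)\nu_\xi(y)$ for all unit vectors $\xi$;
\item[(iv)] some self-adjoint $g\in\cM$ satisfies $1+\eps x+\delta y+\eps\delta g\ge0$ for all $\eps,\delta\in\{\pm1\}$;
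\item[(v)] $y=\sqrt a\,z_1\sqrt a+\sqrt{1-a}\,z_2\sqrt{1-a}$ for some $z_1,z_2\in S(\cM)$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (i) is (iv) with $g$ allowed to lie in $B(H)$: the operators $g_{\eps\delta}=(1+\eps x+\delta y+\eps\delta g)/4$ are the three effects in the definition and the complement of their sum. Since $\sum g_{\eps\delta}=1$ and $sx+ity=\sum(\eps s+i\delta t)g_{\eps\delta}$, (i) implies (ii). Expanding $\|(sx+ity)\xi\|^2$ shows that (ii) and (iii) are equivalent. Condition (iv) says that $\pm(y+g)\le 2a$ and $\pm(y-g)\le2(1-a)$, so it is equivalent to (v).

Assume that (ii) holds and (iv) fails. By weak$^*$ compactness there is $r>1$ such that the affine space of quadruples $(r+\eps x+\delta y+\eps\delta g)_{\eps,\delta}$, $g=g^*\in\cM$, misses the positive cone of $\cM^4$. Separation gives positive functionals $\omega_{\eps\delta}$ such that $\omega_{++}+\omega_{--}=\omega_{+-}+\omega_{-+}$ is a state and $\sum\omega_{\eps\delta}(r+\eps x+\delta y)\le0$. Pass to the GNS representation of this state, with cyclic vector $\Omega$. There are self-adjoint contractions $u,v$ in the commutant representing $\omega_{++}-\omega_{--}$ and $\omega_{+-}-\omega_{-+}$. With $c=(u+v)/2$ and $d=(u-v)/2$ we get
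$$
r+\ip{(xc+yd)\Omega}{\Omega}\le0.
$$
For a contradiction we show that $\|xc+yd\|\le1$. By convexity we may assume $u^2=v^2=1$. Then $cd=-dc$ and $c^2+d^2=1$. The self-adjoint operators $c^2$ and $icd$ commute with each other and with $x,y$, and $(icd)^2=c^2d^2$. In an irreducible representation of the algebra generated by these four operators we thus have $c^2=s^2$, $d^2=t^2$, $icd=st$ with $s^2+t^2=1$. There $(xc+yd)^2=x^2c^2+y^2d^2+[x,y]cd$ becomes $(sx+ity)(sx+ity)^*\le1$.
\end{proof}

By (ii), the set $x^\approx$ is convex and weakly closed, and it is a neighbourhood of $0$ among self-adjoint operators when $\|x\|<1$. Moreover, Jordan $*$-isomorphisms preserve $\approx$, and two elements of $S(\cA)$ are coexistent if and only if their images in all irreducible representations are.

\begin{proof}[Proof of Proposition \ref{example}]
Let $T$ be the disjoint union of two sets $T_1,T_2$ of cardinality $\mathfrak c$, and let $I$ be the C*-algebra of bounded, countably supported functions $T\to M_2(\C)$. Put $\cA=I+\C1$ and $\cB=I+\C1_{T_1}+\C1_{T_2}$. Every nonzero ideal of either algebra contains a copy of $M_2(\C)$. They are not Jordan $*$-isomorphic, since $\cA$ has one character and $\cB$ has two.

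Call two effects alike if they agree at every point at which one of them is nonscalar. Coexistency is decided pointwise, so it depends only on the classes of this equivalence relation. In both $E(\cA)$ and $E(\cB)$ every class meets $I$ and has cardinality $\mathfrak c$. Hence there is a bijection $\phi$ such that $\phi(a)$ and $a$ are always alike.
\end{proof}

The next lemma belongs to the theory of locally linearly dependent operators \cite{BS}. The self-adjoint case has a short proof.

\begin{lemma}\label{lld}
Let $\dim H\ge3$ and let $1,x,y$ be linearly independent self-adjoint operators. Then $\xi,x\xi,y\xi$ are linearly independent for some $\xi\in H$.
\end{lemma}

\begin{proof}
After compressing to a suitable subspace, we may assume that $3\le\dim H<\infty$ and that $x$ is diagonal with entries $\lambda_i$. Suppose that the three vectors are always dependent. For $\xi_i=0$, their minor in rows $i,j,k$ is $\pm(\lambda_j-\lambda_k)\xi_j\xi_k(y\xi)_i$. So the off-diagonal entries in row $i$ of $y$ vanish unless all $\lambda_j$ with $j\ne i$ coincide. This exception occurs for at most one $i$, and therefore the self-adjoint matrix $y$ is diagonal. Now $\xi=(1,\dots,1)$ gives a contradiction.
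\end{proof}

For a nonscalar self-adjoint operator $x$ we call $[x]=\R1+\R x$ its \emph{direction}. An effect $e$ is \emph{normalized} if its spectrum contains $0$ and $1$. Every direction contains exactly two normalized effects, $e$ and $1-e$. Every nonscalar $x\in S(H)$ is uniquely of the form $x=s+(t-s)e$ with $e$ normalized and $-1\le s<t\le1$. We write $x=x(e,p)$, where
$$
p=(p_0,p_1)=\left(\frac{1-s^2}{(t-s)^2},\frac{1-t^2}{(t-s)^2}\right).
$$
Then
\begin{equation}\label{quad}
\frac{1-x^2}{(t-s)^2}=p_0(1-e)+p_1e+e-e^2.
\end{equation}
The map $(s,t)\mapsto p$ is a homeomorphism onto $[0,\infty)^2$. Indeed, if $l\le0$ and $u\ge1$ are the roots of the quadratic polynomial on the right of (\ref{quad}), then $x=(2e-l-u)/(u-l)$. Note that $-x(e,(p_0,p_1))=x(1-e,(p_1,p_0))$, and that $\|x(e,p)\|<1$ exactly when $p_0,p_1>0$. We order the parameters coordinatewise.

For $x,y\in S(H)$ write $y\preceq x$ if $x^\approx\subset y^\approx$. Write $x\equiv y$ if $x=\pm y$ or both are scalars. Geh\'er and \v Semrl \cite{GS} proved that $x^\approx=y^\approx$ if and only if $x\equiv y$. We need a one-sided version, whose second part uses their rank one test.

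\begin{lemma}\label{order}
If $y$ is nonscalar and $y\preceq x$, then $x$ is nonscalar and $[x]=[y]$. Further, $x(e,q)\preceq x(e,p)$ if and only if $p\le q$.
\end{lemma}

\begin{proof}
Let $a=(1+x)/2$ and let $\xi,\eta$ be unit vectors with $\eta\perp\xi,x\xi$. Then $\sqrt a\,\xi\perp\sqrt a\,\eta$ and $\sqrt{1-a}\,\xi\perp\sqrt{1-a}\,\eta$. So Lemma \ref{crit}(v) provides $z\approx x$ with $z\xi=\xi$ and $z\eta=-\eta$. As $z\approx y$, condition (iii) at the vectors $(\xi+\lambda\eta)/\sqrt2$, $|\lambda|=1$, gives $\ip{y\xi}{\eta}=0$. Thus $y\xi\in\C\xi+\C x\xi$ for all $\xi$. Hence $x$ is nonscalar, and $y\in[x]$ by Lemma \ref{lld} if $\dim H\ge3$. If $\dim H=2$, this follows because the eigenvectors of $x$ are eigenvectors of $y$.

If $p\le q$, then $x(e,q)\preceq x(e,p)$ by (iii) and (\ref{quad}). For the converse, let $a=(1+x(e,p))/2$ and let $P$ be the projection onto a unit vector $\zeta$. The largest $\tau$ with $\tau P\le a$ is $\Lambda(a,\zeta)=(\int\lambda^{-1}d\mu(\lambda))^{-1}$, where $\mu$ is the spectral measure of $a$ at $\zeta$ and $1/\infty=0$ \cite{BG}. The largest $\tau\le 1$ with $\tau P\sim a$ is $\Lambda(a,\zeta)+\Lambda(a^\perp,\zeta)$ \cite[Section 2]{GS}. Fix $0<\theta<1$ and choose $\zeta_n$ at which the spectral measure of $e$ has mass $\theta$ on $[0,1/n]$ and mass $1-\theta$ on $[1-1/n,1]$. Then $\Lambda(a,\zeta_n)+\Lambda(a^\perp,\zeta_n)$ tends to
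$$
\frac12\sum_\pm\left(\frac{\theta}{1\pm s}+\frac{1-\theta}{1\pm t}\right)^{-1}
=1-\frac{\theta(1-\theta)}{p_0(1-\theta)+p_1\theta+\theta(1-\theta)}.
$$
So $x(e,q)\preceq x(e,p)$ implies $p_0(1-\theta)+p_1\theta\le q_0(1-\theta)+q_1\theta$ for all $\theta$.
\end{proof}

An \emph{admissible ring} is a $*$-subring $\cR$ of a unital C*-algebra that contains $\mathbb Q[i]1$ and the square roots of its positive elements. It is closed under $x\mapsto|x|$, and hence under the truncation $x\mapsto(|x+1|-|x-1|)/2$ of self-adjoint elements. So $S(\cR)$ is dense in $S(\overline{\cR})$, where the bar denotes norm closure. Likewise, a unital representation $\sigma$ of $\overline\cR$ maps $\cR$ onto an admissible ring, and $S(\cR)$ onto $S(\sigma(\cR))$.

\begin{lemma}\label{dense}
(a) Let $\pi$ be an irreducible representation of $\cA$, $I$ a closed ideal with $\pi(I)\ne0$, and $x\in S(\cA)$. Then $\{\pi(z):z\in S(I),\ z\approx x\}$ is weakly dense in $\pi(x)^\approx$.

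(b) Let $\cR\subset B(H)$ be an irreducible admissible ring, $x_1,\dots,x_k\in S(\cR)$, and $K=\bigcap_j x_j^\approx$. If $k=1$, or if all $\|x_j\|<1$, then $K\cap\cR$ is weakly dense in $K$.
\end{lemma}

\begin{proof}
Part (a) and the case $k=1$ of (b) follow from Lemma \ref{crit}(v) and Kaplansky's density theorem. Assume that all $\|x_j\|<1$, and put $\cA=\overline\cR$ and $K_j=x_j^\approx\cap\cA$. These are closed convex neighbourhoods of $0$ in $\cA_{sa}$, so $K\cap\cR$ is norm dense in $K\cap\cA$.

Let $\omega$ be a normal hermitian functional on $B(H)$ with $\omega\le1$ on $K\cap\cA$. The polars of the $K_j$ are weak$^*$ compact, so $\omega|_\cA$ is a convex combination of functionals $\omega_j$ with $\omega_j\le1$ on $K_j$. Regard $B(H)$ as a direct summand of $\cA^{**}$. By (v) and Kaplansky's theorem, every $z\in K$ lies in the weak$^*$ closure of each $K_j$ in $\cA^{**}$. Hence $\omega_j(z)\le1$ for all $j$, and $\omega(z)\le 1$. The Hahn--Banach theorem completes the proof.
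\end{proof}

The next two lemmas are the main tool of the paper.

\begin{lemma}\label{test}
Let $\dim H=\infty$ and let $x_1,\dots,x_k,w\in S(H)$ have norms less than $1$. If $\bigcap_jx_j^\approx\subset w^\approx$, then for each unit vector $\xi$ there are $c_0,\dots,c_k\in\C$ with
$$
w\xi=c_0\xi+\sum_{j=1}^kc_jx_j\xi,\qquad\sum_{j=1}^k|c_j|\nu_\xi(x_j)\le\nu_\xi(w).
$$
\end{lemma}

\begin{proof}
Put $\mathcal X=\{x_1,\dots,x_k,w\}$. Let $K_m$ be the span of the vectors obtained by applying products of at most $m$ members of $\mathcal X$ to $\xi$, so that $K_0=\C\xi$. If the conclusion fails at $\xi$, separation gives $\zeta\in K_1\ominus K_0$ and $0<\kappa<1$ with
$$
|\ip{x_j\xi}{\zeta}|\le\kappa\nu_\xi(x_j)\quad(1\le j\le k),\qquad|\ip{w\xi}{\zeta}|>\nu_\xi(w).
$$
We construct an operator that is coexistent with every $x_j$ but not with $w$.

Fix $n\ge3$ with
\begin{equation}\label{choice}
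2\tan\frac{\pi}{2n}<(1-\kappa)\min_j(1-\|x_j\|^2)^{1/2},
\end{equation}
and a unit vector $\eta\perp K_{n-1}$. Put $H_0=\C\xi$, $H_m=K_m\ominus K_{m-1}$ for $1\le m\le n-2$, and $H_n=\C\eta$. Let $H_{n-1}$ be the orthogonal complement of all these spaces. Each $x\in\mathcal X$ is block tridiagonal with respect to $H=H_0\oplus\dots\oplus H_n$. Write $\gamma_m=\cos(m\pi/n)$ and $s_m=\sin(m\pi/n)$, and let $z_0$ act as $\gamma_m$ on $H_m$. For a unit vector $\psi=\sum\psi_m$ we have $\nu_\psi(z_0)^2=\sum s_m^2\|\psi_m\|^2$. Since $\gamma_m-\gamma_{m+1}=(s_m+s_{m+1})\tan(\pi/2n)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{slow}
|\im\ip{x\psi}{z_0\psi}|\le\sum_m(\gamma_m-\gamma_{m+1})\|\psi_m\|\|\psi_{m+1}\|\le2\tan\frac\pi{2n}\;\nu_\psi(z_0).
\end{equation}

For small $\eps>0$, let $z_\eps$ be obtained from $z_0$ by changing the eigenvalue on $H_n$ from $-1$ to $-1+2\eps^2$. Write $\psi=\alpha\xi+\beta\eta+\psi^\flat$ with $\psi^\flat\perp\xi,\eta$. Then
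\begin{equation}\label{nuz}
\nu_\psi(z_\eps)^2=\nu_\psi(z_0)^2+4\eps^2(1-\eps^2)|\beta|^2,\qquad\nu_\psi(z_0)\ge s_1\|\psi^\flat\|.
\end{equation}
Let $u_\eps=\exp(\eps T)$, where $T=\ip{\cdot}{\eta}\zeta-\ip{\cdot}{\zeta}\eta$, and put $x^\eps=u_\eps^*xu_\eps$. For $x\in\mathcal X$ we have $x^\eps-x=O(\eps)$ and $\ip{(x^\eps-x)\xi}{\eta}=\eps\ip{x\xi}{\zeta}+O(\eps^2)$. Hence, uniformly in $\psi$,
\begin{equation}\label{expand}
\im\ip{x^\eps\psi}{z_\eps\psi}=\im\ip{x\psi}{z_0\psi}-2\eps\im\big(\alpha\bar\beta\ip{x\xi}{\zeta}\big)+O(\eps\|\psi^\flat\|+\eps^2|\beta|).
\end{equation}
By (\ref{nuz}) the error term is $O(\eps)\nu_\psi(z_\eps)$.

Let $x=x_j$. If $\|\psi^\flat\|\ge\sqrt\eps$, the middle term in (\ref{expand}) is $O(\sqrt\eps)\nu_\psi(z_\eps)$. If $\|\psi^\flat\|<\sqrt\eps$, then, because $\eta\perp K_2$,
$$
\nu_\psi(x)^2=|\alpha|^2\nu_\xi(x)^2+|\beta|^2\nu_\eta(x)^2+O(\sqrt\eps).
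$$
So the modulus of the middle term is at most $2\eps|\beta|\,\kappa|\alpha|\nu_\xi(x)\le(\kappa\nu_\psi(x)+o(1))\nu_\psi(z_\eps)$. In both cases (\ref{slow}) yields
$$
|\im\ip{x^\eps\psi}{z_\eps\psi}|\le\Big(2\tan\frac\pi{2n}+\kappa\nu_\psi(x)+o(1)\Big)\nu_\psi(z_\eps)
$$
uniformly in $\psi$. By (\ref{choice}) and Lemma \ref{crit}(iii), $x_j^\eps\approx z_\eps$ for all small $\eps$.

Now let $x=w$ and $\psi=\alpha\xi+\beta\eta$, where $\beta\ne0$ and $\alpha\bar\beta\ip{w\xi}{\zeta}$ is purely imaginary. By (\ref{nuz}) and (\ref{expand}),
$$
\lim_{\eps\to0}|\im\ip{w^\eps\psi}{z_\eps\psi}|/\nu_\psi(z_\eps)=|\alpha|\,|\ip{w\xi}{\zeta}|.
$$
This exceeds $\nu_\psi(w)$ if $\beta$ was chosen small enough. So $w^\eps\not\approx z_\eps$ for small $\eps$, and $u_\eps z_\eps u_\eps^*$ is the desired operator.
\end{proof}

\begin{lemma}\label{hull}
Let $\dim H=\infty$, let $x_1,x_2,w\in S(H)$ have norms less than $1$, and let $1,x_1,x_2$ be linearly independent. Then $x_1^\approx\cap x_2^\approx\subset w^\approx$ if and only if $w=c_0+c_1x_1+c_2x_2$ with real $c_j$ such that
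$$
|c_1|\nu_\xi(x_1)+|c_2|\nu_\xi(x_2)\le\nu_\xi(w)\quad\text{for all unit vectors }\xi.
$$
\end{lemma}

\begin{proof}
Sufficiency follows from Lemma \ref{crit}(iii). For necessity, use Lemma \ref{lld} to fix $\xi_0$ such that $\xi_0,x_1\xi_0,x_2\xi_0$ are independent. Given a unit vector $\xi$, put $\xi(\lambda)=\xi_0+\lambda(\xi-\xi_0)$ for $\lambda\in\C$. Outside a finite set of $\lambda$, the coefficients supplied by Lemma \ref{test} at $\xi(\lambda)/\|\xi(\lambda)\|$ are unique, and by Cramer's rule they are rational functions of $\lambda$. The inequality in that lemma bounds $c_1,c_2$, and hence also $c_0$. By Liouville's theorem the coefficients are constant. Letting $\lambda\to1$, we see that the coefficients belonging to $\xi_0$ also work at $\xi$. Thus $w=c_0+c_1x_1+c_2x_2$, and taking adjoints shows that the $c_j$ are real.
\end{proof}

We finish with two facts about ideals. The first uses a standard lifting technique, compare \cite{LS}, and the second an identity from Herstein's theory of Lie ideals \cite{Her}.

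\begin{lemma}\label{lift}
Let $I$ be a closed ideal of $\cA$. Every coexistent pair in $S(\cA/I)$ lifts to a coexistent pair in $S(\cA)$.
\end{lemma}

\begin{proof}
Let $u$ run through a quasicentral approximate unit of $I$. For $c\in\cA$, $d\in c+I$ and $0\le\tau\le1$,
$$
c-\tau\sqrt u\,c\sqrt u=\sqrt{1-u}\,d\sqrt{1-u}+(1-\tau)\sqrt u\,c\sqrt u+o(1).
$$
Hence $\limsup\|c-\tau\sqrt u\,c\sqrt u\|\le\max\{\|c+I\|,(1-\tau)\|c\|\}$. Norm pairs $v=(x,y)$ of self-adjoint elements by $\|v\|=\max\{\|sx+ity\|:s^2+t^2=1\}$. The given pair has a lift $v_0$ with $\|v_0\|\le2$. Suppose that $v_n$ is a lift with $\|v_n\|\le1+2^{-n}$. By the estimate and compactness of the circle, there is $u$ such that $v_{n+1}=v_n-2^{-n}\sqrt u\,v_n\sqrt u$ has norm at most $1+2^{-n-1}$. The $v_n$ converge to a lift of norm at most $1$.
\end{proof}

\begin{lemma}\label{double}
A closed complex Jordan subalgebra $\mathcal D$ of $\cA$ that contains all double commutators $[[a,b],c]$ contains $\cA_c$.
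\end{lemma}

\begin{proof}
Let $x=x^*$ and $\delta=i[x,\cdot\,]$. For $b\in\cA$, the element $\delta b-t^{-1}(e^{t\delta}b-b)$ lies in $\delta^2(\cA)\subset\mathcal D$. It tends to $\delta b$ as $t\to\infty$, because $e^{t\delta}$ is isometric. So $\mathcal D$ contains all commutators and is therefore an associative subalgebra. For commutators $u,v$ and $a,b\in\cA$ we get $[u,v]a=[u,va]-v[u,a]\in\mathcal D$, and then $b[u,v]a=[u,v]ab+[b,[u,v]a]\in\mathcal D$. Thus $\mathcal D$ contains the closed ideal generated by all such $[u,v]$. By Kaplansky's theorem, no irreducible representation of dimension at least two annihilates this ideal. Hence it equals $\cA_c$.
\end{proof}

\section{Proof of the main result}

Let $\cR,\cR'$ be admissible rings. A \emph{correspondence} is a set $\Gamma\subset S(\cR)\times S(\cR')$ that projects onto both factors and satisfies
$$
x\approx y\iff x'\approx y'\qquad\text{for all }(x,x'),(y,y')\in\Gamma.
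$$
We call $x$ and $x'$ \emph{partners} if $(x,x')\in\Gamma$. Primes always refer to the second ring, and never to commutants. The notion is symmetric in the two rings.

The proof is divided into steps. In the first six, $\cR\subset B(H)$ and $\cR'\subset B(H')$ are irreducible, and we prove the following statement.
\begin{itemize}
\item[$(*)$] There is a Jordan $*$-isomorphism $J:\overline\cR\to\overline{\cR'}$ such that $x'\equiv Jx$ for all $(x,x')\in\Gamma$.
\end{itemize}
By Lemmas \ref{order} and \ref{dense}(b), the scalars are the only elements of $S(\cR)$ coexistent with all of $S(\cR)$. So partners of scalars are scalars. In particular, $(*)$ is trivial if one of the spaces is one-dimensional, and we exclude this case. Let $\cN$ be the set of normalized effects $e$ for which $[e]$ contains a nonscalar element of $\cR$, and define $\cN'$ likewise.

\begin{step}\label{coord}
There are a bijection $e\mapsto e'$ of $\cN$ onto $\cN'$ with $(1-e)'=1-e'$, and increasing homeomorphisms $f_e$ of $[0,\infty)$, such that every partner of $x(e,p)\in\cR$ equals $\pm x(e',F_e(p))$, where
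$$
F_e(p)=(f_{1-e}(p_0),f_e(p_1)).
$$
\end{step}

\begin{proof}
By Lemma \ref{dense}(b), $\Gamma$ induces a bijection of $\equiv$-classes that preserves $\preceq$ in both directions. By Lemma \ref{order}, two nonscalar elements of $S(\cR)$ have the same direction exactly when they have a common nonscalar lower bound in $S(\cR)$. So directions correspond bijectively, and on each direction we obtain an order isomorphism between two dense sets of parameters in $[0,\infty)^2$. A point of such a set lies in $Q=(0,\infty)^2$ exactly when two incomparable points of the set lie below it. We therefore get an order isomorphism $g:G\to G'$ between dense subsets of $Q$.

Each point of $Q$ is the supremum of the points of $G$ below it and the infimum of those above it, and the same holds for $G'$. Hence $p\mapsto\sup\{g(r):r\in G,\ r\le p\}$ extends $g$ to an order automorphism of $Q$. Two comparable points lie on a horizontal or vertical line exactly when the interval between them is a chain. So the automorphism permutes these lines, and it takes disjoint lines to disjoint lines. It thus acts coordinatewise by increasing bijections, possibly after the coordinates are interchanged. The right choice between $e'$ and $1-e'$ removes the interchange. The formula extends to boundary parameters, as they too are infima of the points of $G$ above them.
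\end{proof}

In particular, nonscalar elements of norm less than $1$ have partners of the same kind. For such elements Lemma \ref{dense}(b) gives
\begin{equation}\label{hullpres}
x_1^\approx\cap\dots\cap x_k^\approx\subset w^\approx\iff(x_1')^\approx\cap\dots\cap(x_k')^\approx\subset(w')^\approx.
\end{equation}

\begin{step}
Statement $(*)$ holds if $H$ or $H'$ is finite-dimensional.
\end{step}

\begin{proof}
Let $\dim H<\infty$. Choose nonscalar $x_1,\dots,x_k\in S(\cR)$ of norm less than $1$ that span $B(H)$. By convexity, the left side of (\ref{hullpres}) holds for all small $w$. If $H'$ were infinite-dimensional, Step \ref{coord} and Lemma \ref{test} would give $\cR'\xi\subset\C\xi+\sum\C x_j'\xi$ for $\xi\in H'$, contradicting irreducibility. So $\dim H'<\infty$. The closure $\overline\Gamma$ is then compact and projects onto $S(H)$ and $S(H')$.

Call $x$ \emph{soft} unless both $1$ and $-1$ are eigenvalues of $x$. By Lemma \ref{crit}(v), $x^\approx$ is a neighbourhood of $0$ if $x$ is soft, and it lies in a proper subspace otherwise. Suppose that $x$ is soft, $x_n\to x$ and $y\approx x$. By (v), there are $y_n\approx x_n$ with $y_n\to y$, and the sets $x_n^\approx$ eventually contain a fixed ball about $0$. By convexity, for each $0<r<1$ we have $ry\approx x_n$ for large $n$.

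Now let $(x,x')\in\overline\Gamma$ with $x$ soft, and let $(y,y')\in\Gamma$ with $y$ nonscalar and $y\approx x$. By the last observation, the partners of $ry$ are coexistent with $x'$ for rational $0<r<1$. Letting $r\to1$ and using Step \ref{coord}, we get $y'\approx x'$. So $(x')^\approx$ contains the scalars of $S(H')$ and a nonscalar element of each direction of $\cR'$, and hence $x'$ is soft. By symmetry,
\begin{equation}\label{soft}
x\approx y\iff x'\approx y'\qquad\text{for all }(y,y')\in\Gamma.
\end{equation}
As $x^\approx\cap\cR$ is dense in the convex body $x^\approx$, it follows that $\overline\Gamma$ preserves $\preceq$ and $\equiv$ on soft elements in both directions. Moreover, (\ref{soft}) extends to soft pairs $(y,y')\in\overline\Gamma$. Indeed, if $y\approx x$, approximate $y$ from $x^\approx\cap\cR$. A cluster point $y''$ of the partners satisfies $y''\approx x'$ and $y''\equiv y'$.

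Thus $\overline\Gamma$ induces a bijection of soft $\equiv$-classes preserving $\approx$ and $\preceq$ in both directions. By compactness it is a homeomorphism on the nonscalar classes. These form manifolds of dimensions $(\dim H)^2$ and $(\dim H')^2$, so $\dim H=\dim H'$. The bijection respects directions, and each direction has exactly one class that is not soft, so the bijection extends to all classes. The extension preserves $\approx$ in both directions, since $x\approx y$ if and only if $\tilde x\approx\tilde y$ for all soft $\tilde x\preceq x$ and $\tilde y\preceq y$. It agrees with $\Gamma$ by Step \ref{coord}. Lift it to a bijection $S(H)\to S(H')$ and apply (\ref{GSform}).
\end{proof}

In the next four steps both spaces are infinite-dimensional. Let $\cV$ be the weak$^*$ closure of the set of vector states of $B(H)$. For $e\in\cN$, the set $\cV_e=\{\rho\in\cV:\rho(e)=1\}$ is nonempty and compact. Put
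$$
N_\rho(e,p)=\rho\big(p_0(1-e)+p_1e+e-e^2\big)^{1/2}.
$$

\begin{step}\label{key}
Let $e,e_1,e_2\in\cN$ have distinct directions, and assume that $e=c_0+c_1e_1+c_2e_2$. Then $e'=c_0'+c_1'e_1'+c_2'e_2'$ for some real $c_j'$. If
$$
M(p,q)=\max_{\rho\in\cV_e}\big(|c_1|N_\rho(e_1,p)+|c_2|N_\rho(e_2,q)\big),
$$
and $M'$ is defined in the same way from the primed data, then
\begin{equation}\label{fe}
f_e\big(M(p,q)^2\big)=M'\big(F_{e_1}(p),F_{e_2}(q)\big)^2,\qquad p,q\in(0,\infty)^2.
\end{equation}
\end{step}

\begin{proof}
Let $p,q,r\in(0,\infty)^2$. By Lemma \ref{hull} and (\ref{quad}), the inclusion $x(e_1,p)^\approx\cap x(e_2,q)^\approx\subset x(e,r)^\approx$ is equivalent to
\begin{equation}\label{ineq}
|c_1|N_\rho(e_1,p)+|c_2|N_\rho(e_2,q)\le N_\rho(e,r)\qquad\text{for all }\rho\in\cV.
\end{equation}
This holds for large $r$, so (\ref{hullpres}) and Lemma \ref{hull} give the first assertion.

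On $\cV_e$ we have $N_\rho(e,r)^2=r_1$, so (\ref{ineq}) implies $r_1\ge M(p,q)^2$. Conversely, let $r_1>M(p,q)^2$. By compactness there is $\delta>0$ such that the left side of (\ref{ineq}) is less than $(r_1\rho(e))^{1/2}$ whenever $\rho(e)>1-\delta$. Then (\ref{ineq}) holds once $r_0$ is large. So $M(p,q)^2$ is the infimum of $r_1$ over the solutions $r$ of (\ref{ineq}). The solution set is upward closed, so the infimum is unchanged if $r$ is restricted to a dense set. Now (\ref{hullpres}) and Step \ref{coord} give (\ref{fe}) for a dense set of $(p,q)$, and continuity gives it for all.
\end{proof}

\begin{step}\label{linear}
For each $e_1\in\cN$ there is $k_{e_1}>0$ such that $f_{e_1}(t)=k_{e_1}t$.
\end{step}

\begin{proof}
We first find $e\in\cN$ such that $0<\rho(e_1)<1$ for all $\rho\in\cV_e$. Put $y=e_1-\frac12$ and take a unit vector $\xi\perp y\xi$. Kadison's transitivity theorem gives a self-adjoint $h\in\overline\cR$ with $h\xi=\xi$ and $hy\xi=0$. The positive operator $g=(1-h)^2+yh^2y$ annihilates $\xi$. By the Cauchy--Schwarz inequality, a state that vanishes at $g$ also vanishes at $y=(1-h)y+hy$. Take a self-adjoint $v\in\cR$ close to $-g$. By compactness, every state $\rho$ at which $v$ attains the maximum of its spectrum satisfies $|\rho(y)|<\frac12$. No element of $[e_1]$ has this property, so $v\notin[e_1]$. Let $e$ be the normalized effect that is an increasing affine function of $v$.

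Choose $e_2\in\cN$ with a third direction in $[e]+[e_1]$, and use the notation of Step \ref{key}. Let $\mu$ be the maximum of $\rho(e_2)$ on $\cV_e$, and let $\mathcal W\subset\cV_e$ be the set where it is attained. As $c_1\ne0$, the number $\rho(e_1)$ has a constant value $m\in(0,1)$ on $\mathcal W$. Put $\lambda(p)=(1-m)p_0+mp_1$ and $\gamma=\max_{\mathcal W}\rho(e_1-e_1^2)$. We claim that for fixed $p,q_0$ and $q_1\to\infty$,
\begin{equation}\label{lim}
M(p,q)-|c_2|\max_{\cV_e}N_\rho(e_2,q)\longrightarrow|c_1|\max_{\mathcal W}N_\rho(e_1,p)=|c_1|\sqrt{\lambda(p)+\gamma}.
\end{equation}
If $\mu=0$, then $\mathcal W=\cV_e$ and $N_\rho(e_2,q)=\sqrt{q_0}$ on this set. If $\mu>0$, we use $N_\rho(e_2,q)^2=q_1\rho(e_2)+O(1)$. The difference $N_\rho(e_2,q)-\sqrt{q_1\mu}$ is then bounded above by $o(1)$ on $\cV_e$, tends to $0$ on $\mathcal W$, and tends to $-\infty$ uniformly outside each neighbourhood of $\mathcal W$. In both cases (\ref{lim}) follows.

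The same limit formula holds for $M'$, with a number $m'\in[0,1]$ and the corresponding linear form $\lambda'$. If $\lambda(p)<\lambda(\tilde p)$, then $M(p,q)<M(\tilde p,q)$ for large $q_1$, and (\ref{fe}) gives $\lambda'(F_{e_1}(p))\le\lambda'(F_{e_1}(\tilde p))$. By continuity, $\lambda'\circ F_{e_1}$ is constant on the level sets of $\lambda$. So there is a function $G$ with
$$
(1-m')f_{1-e_1}(p_0)+m'f_{e_1}(p_1)=G\big((1-m)p_0+mp_1\big),\qquad p_0,p_1>0.
$$
This is Pexider's equation with continuous functions. Hence the two summands on the left are affine, with slopes $\alpha(1-m)$ and $\alpha m$ for some $\alpha$. They are not both constant, so $\alpha\ne0$ and $m'\ne0$. Thus $f_{e_1}$ is affine, and it vanishes at $0$.
\end{proof}

\begin{step}
There is a Jordan $*$-isomorphism $J:\overline\cR\to\overline{\cR'}$ with $Je=e'$ for all $e\in\cN$. The number $k_e=k$ does not depend on $e$.
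\end{step}

\begin{proof}
Let $\Pi$ be a three-dimensional real space spanned by $1$ and two self-adjoint elements of $\cR$. By Step \ref{key} and symmetry, $\cN\cap\Pi$ is mapped onto $\cN'\cap\Pi'$ for a space $\Pi'$ of the same kind. Fix $e_2\in\cN\cap\Pi$ and linear functionals $\chi,\chi'$ on $\Pi,\Pi'$ with kernels $[e_2],[e_2']$. For $e$ in $\cN_0=(\cN\cap\Pi)\setminus[e_2]$ put $r(e)=\chi(e)^2/\chi'(e')^2$, and define a linear map $L_e:[e]\to[e']$ by
$$
L_e(1-e)=r(e)k_{1-e}(1-e'),\qquad L_e(e)=r(e)k_ee'.
$$
Let $e,e_1\in\cN_0$ have distinct directions. In Step \ref{key} we have $c_1=\chi(e)/\chi(e_1)$ and $c_1'=\chi'(e')/\chi'(e_1')$. Replace $p$ by $tp$ in (\ref{fe}), divide by $t$, and let $t\to\infty$. By Step \ref{linear} we obtain
\begin{equation}\label{asym}
r(e)k_e\max_{\rho\in\cV_e}\rho(\ell)=\max_{\rho'\in\cV'_{e'}}\rho'(L_{e_1}\ell)
\end{equation}
for all $\ell=p_0(1-e_1)+p_1e_1$ with $p_0,p_1>0$.

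The restrictions of the states to $\Pi$ and $\Pi'$ form planar convex bodies $W$ and $W'$. The elements of $\cV_e$ restrict to points of the face $W_e=\{\tau\in W:\tau(e)=1\}$. Let $\sigma$ be an exposed point of $W'$. The set $\cN'\cap\Pi'$ is dense among the normalized effects of $\Pi'$, so there is a sequence of distinct $e\in\cN_0$ along which $W'_{e'}$ converges to $\{\sigma\}$. The corresponding faces $W_e$ have distinct outer normals and $W$ has finite perimeter, so their diameters tend to $0$. Along a subsequence they converge to a point $\tau$. By (\ref{asym}) with $\ell=1$, the numbers $r(e)k_e$ converge to some $\kappa$. Passing to the limit in (\ref{asym}) and using linearity, we get
$$
\sigma(L_{e_1}\ell)=\kappa\tau(\ell)\qquad\text{for all }e_1\in\cN_0,\ \ell\in[e_1].
$$

By Straszewicz's theorem, $W'$ has three affinely independent exposed points. They form a basis of the dual of $\Pi'$. Consequently, all the maps $L_e$, $e\in\cN_0$, are restrictions of one linear map $T:\Pi\to\Pi'$. The element $T1$ lies in infinitely many directions, so it is a scalar $\beta$. The definition of $L_e$ now gives
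\begin{equation}\label{const}
r(e)k_e=r(e)k_{1-e}=\beta,\qquad\beta^{-1}Te=e'\qquad(e\in\cN_0).
\end{equation}

Define $J(s+te)=s+te'$ for $e\in\cN$ and real $s,t$. This is consistent because $(1-e)'=1-e'$. Given self-adjoint $u,v\in\cR$ with distinct directions, apply (\ref{const}) to $\Pi=[u]+[v]$, with $[e_2]$ different from $[u],[v],[u+v]$. We get $J(u+v)=Ju+Jv$. So $J$ is additive on $\cR_{sa}$, and it preserves the minimum and the maximum of the spectrum. It therefore extends to a unital real-linear isometry on $\overline\cR_{sa}$ preserving the order in both directions. By continuity the extension sends each $e\in\cN$ to $e'$, so its range is $\overline{\cR'}_{sa}$. Kadison's theorem gives the first assertion.

We may now take $\chi'=\chi\circ J^{-1}$, so that $r=1$. Any two elements of $\cN$ lie in $\cN_0$ for suitable $\Pi$ and $e_2$, so (\ref{const}) gives the second assertion.
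\end{proof}

\begin{step}
We have $k=1$, and $(*)$ holds.
\end{step}

\begin{proof}
There are elements of $S(\cR)$ that are not coexistent. So by Lemma \ref{order} there are $e_1,e_2\in\cN$ with $2e_1-1\not\approx2e_2-1$. Since $x(e,(t,t))=(2e-1)/\sqrt{1+4t}$, the least $t$ with $x(e_1,(t,t))\approx x(e_2,(t,t))$ is a positive number $t_0$. As $J$ preserves coexistency, the same number belongs to $e_1',e_2'$.

Let $t>t_0$. There are elements $x(e_1,p),x(e_2,q)$ of $\cR$ with all parameters between $t_0$ and $t$. They are coexistent, hence so are their partners, whose parameters are at most $kt$. Thus $t_0\le kt$, and so $k\ge1$. By symmetry $k=1$. Step \ref{coord} now says that $x'\equiv Jx$.
\end{proof}

We turn to Theorem \ref{main}. Assume that the surjection $\phi$ satisfies (\ref{pres}). Then
$$
\Gamma=\{(2a-1,2\phi(a)-1):a\in E(\cA)\}\subset S(\cA)\times S(\cB)
$$
is a correspondence. Let $X$ and $X'$ be the spaces of equivalence classes of irreducible representations of dimension at least two of $\cA$ and $\cB$, with the Jacobson topology. They are the spectra of $\cA_c$ and $\cB_c$. Each open $U\subset X$ has the form $\{\pi:\pi(I_U)\ne0\}$ for a closed ideal $I_U\subset\cA_c$. The functions $\pi\mapsto\|\pi(a)\|$ are lower semicontinuous. Hence the sets
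$$
\supp x=\{\pi\in X:\pi(x)\text{ is nonscalar}\}\quad\text{and}\quad\{\pi\in X:\pi(x)\not\approx\pi(y)\}
$$
are open. In particular, coexistency can be tested on any dense subset of $X$.

For open $U\subset X$ put $U^\perp=X\setminus\overline U$ and $C(U)=\{x\in S(\cA):U\cap\supp x=\emptyset\}$. For $Z\subset S(\cA)$, let $Z^\sharp$ consist of the elements of $S(\cA)$ coexistent with all members of $Z$. Then, for open $U,V$,
\begin{equation}\label{polars}
S(I_U)^\sharp=C(U),\qquad C(U)^\sharp=C(U^\perp),\qquad C(U)\subset C(V)\iff V\subset\overline U.
\end{equation}
The first equality holds because $\pi(S(I_U))$ is weakly dense in $S(H_\pi)$ for $\pi\in U$. The other statements follow from it, from the inclusion $S(I_{U^\perp})\subset C(U)$, and from the density of $U\cup U^\perp$. Call open sets $U\subset X$ and $U'\subset X'$ \emph{matched} if $x\in C(U)\iff x'\in C(U')$ for all $(x,x')\in\Gamma$.

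\begin{step}\label{match}
Every open subset of $X$ is matched with an open subset of $X'$. If $U,U'$ are matched, then every nonempty open subset of $U$ is matched with a nonempty open subset of $U'$. The same holds with the two algebras interchanged.
\end{step}

\begin{proof}
Given $U$, let $U'$ be the union of the supports of all partners of elements of $S(I_U)$. Define $V'$ in the same way from $S(I_{U^\perp})$. We claim that $U'\cap V'=\emptyset$.

Let $x\in S(I_U)$, $y\in S(I_{U^\perp})$, and $w=x+y\in S(\cA)$. In each irreducible representation, each of $x,y$ is mapped to $0$ or to the image of $w$. So $\{w\}^\sharp\subset\{x,y\}^\sharp$, and the same holds for the partners. By Lemma \ref{dense}(a), $\pi(x'),\pi(y')\preceq\pi(w')$ for every $\pi\in X'$. If $\pi(x')$ and $\pi(y')$ are nonscalar, they therefore have the same direction. Let $Z'$ be the set of all partners of elements of $S(I_U)\cup S(I_{U^\perp})$. It follows that for $\pi\in U'\cap V'$ the whole set $\pi(Z')$ lies in one direction.

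Suppose that $\pi_0\in U'\cap V'$. Choose $v\in Z'$ with $\pi_0(v)$ nonscalar, and $t$ strictly between the extreme points of the spectrum of $\pi_0(v)$. Let $h_\pm=(v-t)_\pm$, and consider the open set
$$
W=\{\pi\in U'\cap V':\pi(h_+)\ne0,\ \pi(h_-)\ne0\}\ni\pi_0.
$$
Take an effect $u\in I_W$ such that $b=\frac12h_+^{1/2}uh_+^{1/2}$ satisfies $\pi_0(b)\ne0$. Since $bh_-=0$, the operator $\pi_0(b)$ is nonscalar. For $\pi\in W$, let $e$ be the normalized effect that is an increasing affine function of $\pi(v)$. Then $\pi(b)\le\frac12\pi(h_+)\le e$, so $\pi(b)\sim e$. By Lemma \ref{order}, $2\pi(b)-1$ is coexistent with every contraction in $[e]\supset\pi(Z')$. For $\pi\notin W$ we have $\pi(b)=0$. Thus $2b-1\in(Z')^\sharp$. By (\ref{polars}), a partner of $2b-1$ lies in $C(U)\cap C(U^\perp)=C(X)$, so it is coexistent with everything. Then so is $2b-1$, which is impossible as $\pi_0(b)$ is nonscalar. The claim follows.

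If $x'\in C(U')$, then $x'$ is coexistent with all partners of elements of $S(I_U)$, so $x\in C(U)$. Likewise $x'\in C(V')$ implies $x\in C(U^\perp)$. Now let $x\in C(U)$. By the claim, each $z'\in S(I_{U'})$ lies in $C(V')$. Its partners thus lie in $C(U^\perp)$ and are coexistent with $x$. Hence $x'\in S(I_{U'})^\sharp=C(U')$, and $U,U'$ are matched.

Finally, let $U,U'$ be any matched sets, and let a nonempty open set $U_1\subset U$ be matched with $U_1'$. By (\ref{polars}), $\emptyset\ne U_1'\subset\overline{U'}$. So $U_1'\cap U'$ is dense in $U_1'$, and it is matched with $U_1$ as well.
\end{proof}

Write $x\approx_Uy$ if $\pi(x)\approx\pi(y)$ for all $\pi\in U$, and define $\equiv_U$ in the same way.

\begin{step}\label{local}
If $U,U'$ are matched and $(x,x'),(y,y')\in\Gamma$, then $x\approx_Uy\iff x'\approx_{U'}y'$.
\end{step}

\begin{proof}
We have $x\equiv_Uy$ if and only if $x$ and $y$ are coexistent with the same elements of $C(U)^\sharp=C(U^\perp)$. Indeed, coexistence with such an element can be tested on $U$, and the converse follows from $S(I_U)\subset C(U^\perp)$ and Lemmas \ref{dense}(a) and \ref{order}. So $\Gamma$ carries $\equiv_U$ to $\equiv_{U'}$.

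Let $x\approx_Uy$. Lemma \ref{lift}, applied to $I=\bigcap_{\pi\in U}\ker\pi$, gives $x_1\approx y_1$ with $x_1\equiv_Ux$ and $y_1\equiv_Uy$. Then $x_1'\approx y_1'$, $x_1'\equiv_{U'}x'$ and $y_1'\equiv_{U'}y'$. Hence $x'\approx_{U'}y'$. The converse follows by symmetry.
\end{proof}

We do not yet know that individual irreducible representations correspond to each other. The next step obtains such a correspondence for suitable separable subalgebras. It combines the L\"owenheim--Skolem argument with the usual construction of a generic filter.

\begin{step}\label{generic}
Let $\Delta\subset\Gamma$ be countable and let $U\subset X$ be nonempty and open. There are unital C*-subalgebras $\cA_0\subset\cA$ and $\cB_0\subset\cB$ with $\Delta\subset\cA_0\times\cB_0$, irreducible representations $\sigma,\sigma'$ of them, and a Jordan $*$-isomorphism $J_0:\sigma(\cA_0)\to\sigma'(\cB_0)$ such that
$$
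\sigma'(x')\equiv J_0\sigma(x)\ \text{ for }(x,x')\in\Delta,\qquad\|\sigma(a)\|\ge\inf_{\pi\in U}\|\pi(a)\|\ \text{ for }a\in\cA_0.
$$
The same holds with the two algebras interchanged.
\end{step}

\begin{proof}
Write $\|a\|_V=\sup_{\pi\in V}\|\pi(a)\|$. We construct increasing sequences of countable admissible rings $\cR_n\subset\cA$, $\cR_n'\subset\cB$, and decreasing sequences of nonempty matched open sets $U_n,U_n'$. We start with $U_0=U$ and $\Delta\subset\cR_0\times\cR_0'$. At stage $n$ we perform one of the following tasks, or its analogue for $\cB$.
\begin{enumerate}
\item Given $x\in S(\cR_n)$, adjoin a partner of $x$ to $\cR_n'$.
\item Given $x,y\in S(\cR_n)$, do nothing if $x\approx_{U_n}y$. Otherwise shrink $U_n$ so that $\|\pi(sx+ity)\|>1+\delta$ throughout the new set, for some fixed $\delta>0$ and $s,t$ with $s^2+t^2=1$.
\item Given $a,b\in\cR_n$, put
$$
V=\{\pi\in U_n:\|\pi(a)\|>\tfrac12\|a\|_{U_n}\}.
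$$
If $V$ is empty, do nothing. If $V\neq\emptyset$ and $\|b\|_V=0$, pass to $V$. Otherwise take $\pi\in V$ with $\|\pi(b)\|>\frac12\|b\|_V$. By irreducibility there is a contraction $c\in\cA$ with $\|\pi(acb)\|>\frac14\|a\|_{U_n}\|b\|_V$. Adjoin $c$ to $\cR_n$, and pass to the open subset of $V$ on which this inequality holds.
\end{enumerate}
Whenever one of the two open sets is shrunk, the other is shrunk by Step \ref{match}. Each stage creates only countably many new tasks, so we can arrange that every task is eventually performed.

Let $\cR,\cR'$ be the unions of the rings, and $\cA_0,\cB_0$ their closures. The formula $\|a\|_*=\lim_n\|a\|_{U_n}$ defines a C*-seminorm on $\cA_0$ with $\|1\|_*=1$ and $\|a\|_*\ge\inf_{\pi\in U}\|\pi(a)\|$. By the third task and continuity,
$$
\sup\{\|acb\|_*:c\in\cA_0,\ \|c\|\le1\}\ge\tfrac14\|a\|_*\|b\|_*,\qquad a,b\in\cA_0.
$$
So the quotient of $\cA_0$ by the null ideal of the seminorm is separable and prime. Dixmier's theorem gives an irreducible representation $\sigma$ of $\cA_0$ with $\|\sigma(a)\|=\|a\|_*$. We obtain $\sigma'$ in the same way.

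Let $x,y\in S(\cR)$. By the second task and Lemma \ref{crit}(ii), $\sigma(x)\approx\sigma(y)$ if and only if $x\approx_{U_n}y$ for some $n$. The same holds for $\cR'$. By Step \ref{local} and the first task,
$$
\{(\sigma(x),\sigma'(x')):(x,x')\in\Gamma\cap(\cR\times\cR')\}
$$
is therefore a correspondence between the irreducible admissible rings $\sigma(\cR)$ and $\sigma'(\cR')$. Now apply $(*)$.
\end{proof}

\begin{step}\label{glue}
There is a Jordan $*$-isomorphism $J:\cA_c\to\cB_c$ such that
$$
x\approx y\iff x'\approx Jy\qquad\text{for all }(x,x')\in\Gamma,\ y\in S(\cA_c).
$$
\end{step}

\begin{proof}
Let $\mathcal G$ be the closed Jordan $*$-subalgebra of $\cA_c\oplus\cB_c$ generated by the pairs
$$
\big(\,[[|x|,|y|],|z|],\ [[|x'|,|y'|],|z'|]\,\big),\qquad(x,x'),(y,y'),(z,z')\in\Gamma.
$$
Fix $(a,b)\in\mathcal G$. Countably many generators suffice to obtain this pair. Apply Step \ref{generic} to a set $\Delta$ containing all elements of $\Gamma$ involved in them. For $(x,x')\in\Delta$, the operators $\sigma'(|x'|)$ and $J_0\sigma(|x|)$ are equal or are both scalars. Further, $J_0$ preserves double commutators, since $[[u,v],w]=4u\circ(v\circ w)-4v\circ(u\circ w)$. It follows that
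\begin{equation}\label{agree}
\sigma'(b)=J_0\sigma(a).
\end{equation}
If $0\le t<\|a\|$, we may take $U=\{\pi\in X:\|\pi(a)\|>t\}$, which is nonempty because $a\in\cA_c$. Then $\|b\|\ge\|\sigma'(b)\|=\|\sigma(a)\|\ge t$. By symmetry, $\|a\|=\|b\|$. So $\mathcal G$ is the graph of a Jordan $*$-isomorphism $J$ between closed Jordan subalgebras of $\cA_c$ and $\cB_c$. These contain all double commutators of $\cA$ and $\cB$, respectively, so they equal $\cA_c$ and $\cB_c$ by Lemma \ref{double}.

Let $(x,x')\in\Gamma$, $y\in S(\cA_c)$ and $x\not\approx y$. There are $\delta>0$, a point $(s,t)$ of the unit circle, and a nonempty open set $U$ on which $\|\pi(sx+ity)\|>1+\delta$. Use this $U$ and a set $\Delta\ni(x,x')$ that is large enough for $(y,Jy)$. Then $\sigma(x)\not\approx\sigma(y)$. By (\ref{agree}) and $\sigma'(x')\equiv J_0\sigma(x)$, we get $\sigma'(x')\not\approx\sigma'(Jy)$, and so $x'\not\approx Jy$. The other implication is symmetric.
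\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\pi\in X'$ and $(x,x')\in\Gamma$. Lemma \ref{dense}(a) applies to $\pi_J$ too, since an antihomomorphism becomes a representation when composed with a transposition. By that lemma and Step \ref{glue}, $\pi_J(x)^\approx$ and $\pi(x')^\approx$ are weak closures of the same set. Hence $\pi_J(x)\equiv\pi(x')$, which is the stated property of $J$.

Conversely, suppose that $J$ has this property. Applying Herstein's theorem to $J^{-1}$, we see that the maps $\pi_J$, $\pi\in X'$, exhaust $X$ up to transposition. Since coexistency is tested in irreducible representations, (\ref{pres}) follows.

Finally, let $J$ and $\tilde J$ both have the property. Then $\pi_J(x)\equiv\pi_{\tilde J}(x)$ for all $x\in S(\cA)$. If $x\ge0$ and $\pi_J(x)$ is nonscalar, this means $\pi_J(x)=\pi_{\tilde J}(x)$. Such $x$ are dense in $E(\cA)$. So $\pi_J=\pi_{\tilde J}$ for all $\pi\in X'$, and $J=\tilde J$.
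\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The common kernel of the members of $X$ is a commutative ideal, hence zero, and likewise for $X'$. So the maps $\bigoplus_{\pi\in X'}\pi_J$ on $\cA$ and $\bigoplus_{\pi\in X'}\pi$ on $\cB$ are isometric. It suffices to show that they have the same range, for then $J$ has an extension with $\pi_J=\pi\circ J$, and the theorem gives the rest. If $\cA$ has no characters, then $\cB_c=J(\cA)$ is unital. It is thus a direct summand of $\cB$ with commutative complement, and $\cB_c=\cB$.

In the remaining cases, call a self-adjoint contraction $x$ \emph{full} if $\supp x$ is dense, that is, if $x\notin C(U)$ for every nonempty open $U$. By Step \ref{match}, partners of full elements are full. For a full pair $(x,x')\in\Gamma$ we have $\pi_J(|x|)=\pi(|x'|)$ on the dense set $\supp x'$. Hence $J(|x|\circ c)=|x'|\circ Jc$ for all $c\in\cA_c$. Letting $c$ run through an approximate unit, we get $\pi_J(|x|)=\pi(|x'|)$ for all $\pi\in X'$.

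It remains to see that full effects are dense in $E(\cA)$ and in $E(\cB)$. The effects that are nonscalar in a given member of $X$ or $X'$ form a dense open set. If $\cA$ is separable, then so is $\cB_c$, both $X$ and $X'$ have countable dense subsets, and Baire's theorem applies. If $\cA$ is prime, every nonempty open subset of $X$ is dense, so every element with nonempty support is full. Passing to partners gives the same in $\cB$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Fix $a$, and consider the three closed ideals of $\cB$ generated by
$$
\phi(a)-J(a),\qquad\phi(a)-J(a)^\perp,\qquad[\phi(a),\cB]\cup[J(a),\cB].
$$
Every irreducible representation annihilates one of them, so their product is zero. If $\cB$ is prime, one of them is zero, and the centre of $\cB$ is trivial. If $\cB$ is a von Neumann algebra, the product of their central supports is zero. This gives the first two assertions.

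Let $\phi$ be continuous and $\pi\in X'$. The effects $a$ with $\pi(Ja)$ nonscalar form the complement, in a convex body, of a closed subspace of real codimension at least three. This set is dense in $E(\cA)$ and connected. On it, the alternatives $\pi(\phi(a))=\pi(Ja)$ and $\pi(\phi(a))=\pi(Ja)^\perp$ define disjoint relatively closed sets. So one of them holds for all $a\in E(\cA)$. As $X'$ separates the points of $\cB$, the element $p=\phi(1)$ is a central projection, and $\phi(a)=pJ(a)+p^\perp J(a)^\perp$ for all $a$.
\end{proof}

\end{document}
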